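\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Id}{Id}

\title[Second fundamental form of $(2,2)$-threefolds]{On the second fundamental form of the moduli space of $(2,2)$-threefolds in $\mathcal A_9$: trace, injectivity and base locus}
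\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $II$ be the second fundamental form of the locus in $\cA_9$ of intermediate Jacobians of $(2,2)$-threefolds in $\PP^2\times\PP^2$. Colombo, Frediani, Naranjo and Pirola showed that its composition with the multiplication of the Jacobian ring is nonzero for the general threefold. We compute this composition for every smooth threefold, and find that it never vanishes. We also prove that $II$ is injective on a dense Zariski open set, and that outside a proper real analytic subset its image is a base point free system of quadrics. The tools are residues and a degeneration to a threefold singular along an elliptic normal curve.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the second order behaviour of the period map of smooth threefolds $T=\{F=0\}$ of bidegree $(2,2)$ in $\PP^2\times\PP^2$. Their moduli space $\cQ$ has dimension $19$, and Verra \cite{verra} proved that the intermediate Jacobian maps it birationally onto its image in $\cA_9$. The Siegel metric gives a second fundamental form
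\[
II:N^*_{\cQ/\cA_9}\lra \Sym^2\Omega^1_{\cQ}.
\]
At each point, this is a linear system of quadrics in $\PP^{18}$ parametrized by a vector space of dimension $26$. It depends only real analytically on the point.

For the Jacobian locus, the composition of the second fundamental form with a multiplication map is the second gaussian map \cite{cpt}. The form itself is the multiplication by a bidifferential, and so it is injective \cite{cfg}; see \cite{bcfg} for the Prym map. Much less is known for threefolds. For cubic threefolds the composition with the multiplication is zero \cite{cubic}. The case of $(2,2)$-threefolds was treated by Colombo, Frediani, Naranjo and Pirola in \cite{cfnp}. Write $R^k$ for the part of bidegree $(k,k)$ of the Jacobian ring of $F$. The conormal space at $T$ is
\[
N^*_F=\Ker(\Sym^2R^1\lra R^2),
\]
the map $II$ takes values in $\Sym^2R^2$, and there is a multiplication map $m:\Sym^2R^2\to R^4\cong\CC$. By \cite[Theorem 1.1]{cfnp}, $m\circ II$ is nonzero for general $T$. Thus it defines a non-trivial holomorphic section $\mathcal S$ of the normal bundle, and $II\neq0$. The proof there uses Prym theory and one explicit example. Generators of the kernel of $m\circ II$ are found for general $T$, with the help of a computer.

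To state our result, note that the restriction of a quadric $Q\in N^*_F$ to $\PP^2\times\PP^2$ lies in the Jacobian ideal. So it can be written as $\xi_QF$ for a vector field
\[
\xi_Q=\sum a_{ij}x_j\partial_{x_i}+\sum b_{kl}y_l\partial_{y_k}.
\]
The number $\dv\xi_Q=\sum a_{ii}+\sum b_{kk}$ depends only on $Q$. We identify $R^4$ with $\CC$ by means of the cup product (Lemma \ref{phi}).

\begin{thm}\label{intro}
Let $T$ be a smooth $(2,2)$-threefold.
\begin{enumerate}
\item For every $T$ and every $Q\in N^*_F$,
\[
(m\circ II)(Q)=2\dv\xi_Q .
\]
In particular $m\circ II$ takes the value $3$ on any quadric restricting to $F$, and the section $\mathcal S$ vanishes nowhere.
\item For every $T$, the quadrics $II(Q)$ have no common singular point.
\item For $T$ in a dense Zariski open set, $II$ is injective, that is, it has rank $26$.
\item For $T$ outside a proper closed real analytic subset, the quadrics $II(Q)$ have no common zero in $\PP^{18}$.
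\end{enumerate}
\end{thm}

Part (1) removes the generality assumption from the theorem of \cite{cfnp}, and it gives the kernel of $m\circ II$ at every point. By (3) and (4), at a general point $II$ defines a finite morphism $\PP^{18}\to\PP^{25}$ with nondegenerate image. At such a point there is no asymptotic direction, so no germ of a geodesic of $\cA_9$ through it stays in $\cQ$. We do not know whether $II$ is injective for every smooth $T$. Remark \ref{sharp} shows that a proof would have to use the actual position of $H^{1,2}(T)$, which plays no role in (1)--(3).

Parts (1) and (2) come from a formula for $II$ in terms of Griffiths' residue calculus. The Hodge decomposition appears in this formula, but it drops out of the trace. For (3) we let $T$ degenerate to a threefold singular along an elliptic normal curve of degree $9$, and we are reduced to a problem about divisors on that curve. The model for this step is Collino's degeneration of cubic threefolds to the chordal cubic \cite{collino}, and the choice of the curve was suggested by O'Grady's classification in \cite{ogrady}. Part (4) is a dimension count on tangent vectors of given rank, followed by a monodromy argument.

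The paper is organized as follows. Section 2 collects what we need on Jacobian rings and residues. In section 3 we obtain the formula for $II$ and state a more precise form of the main Theorem. Parts (1) and (2) are proved in section 4, part (3) in section 5 and part (4) in section 6.

\section{Jacobian rings of $(2,2)$-threefolds}

The results of this section belong to the theory of Griffiths and Green (\cite{green}, \cite[Chapter 6]{voisin}). We include proofs because we need them for all smooth $T$.

Put $X=\PP^2\times\PP^2$, $\cO(k)=\cO_X(k,k)$, $S^k=H^0(X,\cO(k))$ and $E=S^1$. The products $z_{ik}=x_iy_k$ are a basis of $E$. We denote by $\nu:\Sym^2E\to S^2$ the multiplication map, and by $\cU\subset S^2$ the open set of equations of smooth threefolds. For $F\in S^2$, let $J$ be the ideal generated by the partial derivatives of $F$, and put $J^k=J^k_F=J\cap S^k$ and $R^k=S^k/J^k$. Note that $R^1=E$.

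Let $\fg$ be the Lie algebra of the vector fields $\sum a_{ij}x_j\partial_{x_i}+\sum b_{kl}y_l\partial_{y_k}$, in which the two Euler fields are identified to a single element $\epsilon$. Thus $\fg=\mathfrak{sl}_3\oplus\mathfrak{sl}_3\oplus\CC\epsilon$ acts on each $S^k$, and $J^2=\fg F$. The divergence is the character of $\fg$ with $\dv\epsilon=3$.

\begin{lem}\label{ring}
Let $F\in\cU$. The map $\fg\to J^2$, $\xi\mapsto\xi F$, is an isomorphism, so $\dim R^2=19$. Moreover $\dim R^4=1$, and the pairing $R^2\times R^2\to R^4$ is perfect.
\end{lem}

\begin{proof}
Let $\Sigma$ be the quotient of $\cO(1,0)^3\oplus\cO(0,1)^3$ by the difference of the Euler fields. It is an extension of $T_X$ by $\cO$, with $H^0(\Sigma)=\fg$ and $\det\Sigma=\cO(3)$. As $T$ is smooth, $dF:\Sigma(-2)\to\cO$ is onto. So the Koszul complex with terms $(\wedge^j\Sigma)(k-2j)$, $0\le j\le5$, is exact.

The $j$-th term is an extension of $\Omega_X^{4-j}(n)$ by $\Omega_X^{5-j}(n)$, where $n=k+3-2j$. For even $k$ we have $n\ne0$, so by the formulas of Bott and K\"unneth only $H^0$ and $H^4$ can be nonzero. The complex of the $H^4$'s is Serre dual to the complex of the $H^0$'s for $4-k$. The hypercohomology spectral sequence then shows that the complex of the $H^0$'s is exact except at $S^k$, and that
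\[
d_5:(R^{4-k})^*\lra R^k
\]
is an isomorphism. For $k=4$ we get $\dim R^4=1$. These isomorphisms are compatible with multiplication by elements of $S^2$, so the pairing is perfect. Finally, $\Omega^2_X(1)$ and $\Omega_X^3(1)$ have no sections. Hence $H^0((\wedge^2\Sigma)(-2))=0$, and $\fg\to S^2$ is injective.
\end{proof}

Fix a generator $\Omega$ of $H^0(K_X(3))$. For $F\in\cU$ define $\omega:E\to H^3(T,\CC)$ and $\rho:S^3\to H^3(T,\CC)$ by
\[
\omega(P)=\Res\frac{P\,\Omega}{F^2},\qquad \rho(K)=2\Res\frac{K\,\Omega}{F^3}.
\]
We have $H^i(X,\Omega^j_X(n))=0$ for $i,n>0$, and $H^5(X,\CC)=0$. So Griffiths' theorem \cite[Theorem 6.5]{voisin} applies: the residues of the $4$-forms with a pole of order at most $k$ along $T$ fill the step $4-k$ of the Hodge filtration of $H^3(T,\CC)$. Since $h^{3,0}(T)=0$ and $h^{2,1}(T)=9$ (see \cite{verra}), $\omega$ is an isomorphism onto $H^{2,1}(T)$ and $\rho$ is surjective. For $H\in S^2$, $P\in E$ and $\xi\in\fg$ we have
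\begin{equation}\label{GD}
\nabla_H\,\omega(P)=-\rho(HP),\qquad \rho(P\cdot\xi F)=\omega\big(\xi P+(\dv\xi)P\big).
\end{equation}
Here $\nabla_H$ is the Gauss--Manin derivative along $F+tH$. The second formula says that the Lie derivative of $P\Omega/F^2$ along $\xi$ is exact.

\begin{lem}\label{phi}
There is an isomorphism $\phi:R^4\to\CC$ such that the cup product is given by $\langle\rho(K),\omega(P)\rangle=-\phi(KP)$.
\end{lem}

\begin{proof}
The form $-\langle\rho(P_1P_2P_3),\omega(P_4)\rangle$ is symmetric in $P_1,P_2,P_3\in E$. Differentiating $\langle\omega(P_3),\omega(P_4)\rangle=0$ in the direction $P_1P_2$, we see that it is also symmetric in $P_3,P_4$. So it is a linear form on $\Sym^4E$. It vanishes on the multiples of $\Ker\nu$, which generates the ideal of the Segre variety. Hence it descends to a form $\phi$ on $S^4$. By \eqref{GD}, $\phi$ vanishes on $J^4=S^2J^2$. It is nonzero because $\rho$ is onto.
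\end{proof}

\section{The second fundamental form}

We regard $(S^2)^*$ as a subspace of $\Sym^2E^*$. In this way each $\theta\in(S^2)^*$ is a symmetric map $E\to E^*$, and it has a rank. Put
\[
\TT_F=(J^2_F)^\perp\subset(S^2)^*,\qquad N^*_F=\nu^{-1}(J^2_F)\subset\Sym^2E .
\]
Each of these spaces is the annihilator of the other.

Let $F\in\cU$. A local chart of $\cQ$ at $T$ is a slice through $F$ transversal to the orbit of $GL_3\times GL_3$. Its tangent space is $R^2$. By \eqref{GD} and Lemma \ref{phi}, the differential of the period map sends $H\in R^2$ to
\[
\theta_H\in\Sym^2E^*,\qquad\theta_H(P,P')=\langle\nabla_H\omega(P),\omega(P')\rangle=\phi(HPP').
\]
By Lemma \ref{ring} this is an isomorphism of $R^2$ onto $\TT_F$. So the chart is immersed in the Siegel space, with conormal space $N^*_F$, and $II$ is defined at every smooth $T$. As in \cite{cfnp}, $II(Q)$ is obtained by extending $Q$ to a conormal section, applying the Chern connection of the Siegel metric, and restricting to the tangent space. For $Q\in N^*_F$ we let $\xi_Q\in\fg$ be the unique element with $\nu(Q)=\xi_QF$.

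A \emph{splitting} at $F$ is a linear map $p:H^3(T,\CC)\to E$ with $p\circ\omega=\Id$. The \emph{Hodge splitting} is the one with kernel $H^{1,2}(T)$. Given a splitting $p$ and $H\in S^2$, we put
\[
\pi=p\circ\rho:S^3\lra E,\qquad \Gamma_H:E\lra E,\quad\Gamma_H(P)=\pi(HP).
\]
We let $\Gamma_H$ act on $\Sym^2E$ as a derivation. For $Q\in N^*_F$ define
\begin{equation}\label{psi}
\Psi_Q:S^2\lra S^2,\qquad \Psi_Q(H)=\xi_QH-\nu(\Gamma_HQ).
\end{equation}
By \eqref{GD}, for $\zeta\in\fg$ we have
\begin{equation}\label{onJ}
\Gamma_{\zeta F}(P)=\zeta P+(\dv\zeta)P,\qquad
\Psi_Q(\zeta F)=\big([\xi_Q,\zeta]-2(\dv\zeta)\xi_Q\big)F .
\end{equation}
So $\Psi_Q$ induces an endomorphism of $R^2$. We define a bilinear form on $R^2$ by
\[
II^p(Q)(H,H')=\phi\big(H'\,\Psi_Q(H)\big).
\]
Using the pairing of Lemma \ref{ring}, we also regard it as an element of $R^2\otimes R^2$.

\begin{prop}\label{formula}
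If $p$ is the Hodge splitting, then $II^p=II$.
\end{prop}

\begin{proof}
The cotangent bundle of the Siegel space is the symmetric square of the Hodge bundle $H^{2,1}$, and its metric is induced by the Hodge metric. The Chern connection of the Hodge bundle is $\nabla$ followed by the projection along $H^{1,2}$. By \eqref{GD}, in the trivialization $\omega$ it reads $\partial_H-\Gamma_H$. Choose $Q'\in\Sym^2E$ with $\nu(Q')=\xi_QH$. Then $\nu(Q+tQ')=\xi_Q(F+tH)$, so $Q+tQ'$ is a conormal section along $F+tH$. Its covariant derivative at $t=0$ is $Q'-\Gamma_HQ$. The value of this covector on $\theta_{H'}$ is $\phi(H'\Psi_Q(H))$.
\end{proof}

Let $p$ be the Hodge splitting. The splittings with Lagrangian kernel are the maps
\[
p_B(v)=p(v)-B\big(\langle v,\omega(\cdot)\rangle\big),\qquad B\in\Sym^2E,
\]
where $B$ is seen as a map $E^*\to E$. Passing from $p$ to $p_B$ adds $B\theta_H$ to $\Gamma_H$. Therefore
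\begin{equation}\label{change}
II^{p_B}(Q)=II(Q)-2\,Q*B,\qquad (Q*B)(H,H)=\langle Q,\theta_HB\theta_H\rangle,
\end{equation}
where $*:\Sym^2E\times\Sym^2E\to\Sym^2R^2$ is the bilinear map with $P^2*b^2=Pb\otimes Pb$.

In view of Proposition \ref{formula}, Theorem \ref{intro} is contained in the following statement.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item For all $F\in\cU$, all splittings $p$ and all $Q\in N^*_F$, we have $\phi(m(II^p(Q)))=2\dv\xi_Q$.
\item For all $F\in\cU$ and all splittings $p$, if $H\in R^2$ satisfies $II^p(Q)(H,\cdot)=0$ for every $Q\in N_F^*$, then $H=0$.
\item For $F$ in a dense Zariski open subset of $\cU$, the map $II^p$ is injective for all splittings $p$.
\item The set of $F\in\cU$ for which the quadrics $II(Q)$ have a common zero in $\PP(R^2)$ is a proper closed real analytic subset of $\cU$.
\end{enumerate}
\end{thm}

\section{The trace and proof of parts (1) and (2)}

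\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $\xi=\xi_Q$. If $II^p(Q)=\sum a_i\otimes b_i$, then $\Psi_Q$ acts on $R^2$ by $H\mapsto\sum\phi(Ha_i)b_i$. Hence
\[
\phi(m(II^p(Q)))=\tr(\Psi_Q|R^2)=\tr(\Psi_Q|S^2)-\tr(\Psi_Q|J^2).
\]
The trace of $\fg$ on $S^k$ is a character of $\fg$. Evaluating it on $\epsilon$, we find
\[
\tr(\xi|E)=3\dv\xi,\qquad\tr(\xi|S^2)=24\dv\xi .
\]
We claim that, for any $Q\in\Sym^2E$, the map $H\mapsto\nu(\Gamma_HQ)$ has trace $2\tr(\Gamma_{\nu(Q)}|E)$. By linearity we may take $Q=P^2$. The map is then $H\mapsto2P\,\pi(HP)$, a composition $S^2\to E\to S^2$. The composition in the other order is $P'\mapsto2\pi(P^2P')$, and the claim follows.

For $Q\in N^*_F$, \eqref{onJ} gives $\tr(\Gamma_{\nu(Q)}|E)=(3+9)\dv\xi$. Thus
\[
\tr(\Psi_Q|S^2)=24\dv\xi-24\dv\xi=0 .
\]
On $J^2\cong\fg$, the map $\Psi_Q$ is $\zeta\mapsto[\xi,\zeta]-2(\dv\zeta)\xi$, again by \eqref{onJ}. As $\fg$ is reductive, its trace is $-2\dv\xi$. So the trace on $R^2$ is $2\dv\xi$.
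\end{proof}

\begin{rem}
If $\nu(Q)=F$, then $\xi_Q=\epsilon/2$ and we get the value $3$. For every smooth $T$, the kernel of $m\circ II$ is $\nu^{-1}\big((\mathfrak{sl}_3\oplus\mathfrak{sl}_3)F\big)$. It has dimension $9+16$, and it contains the quadrics through the Segre variety.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $M_{ik}=F_{x_iy_k}\in E$ and $Q_{ij}=\sum_kM_{ik}\cdot z_{jk}\in\Sym^2E$. Then $\nu(Q_{ij})=2x_jF_{x_i}$, so $Q_{ij}\in N^*_F$. Fix $H\in S^2$ and write $\Psi_{ij}=\Psi_{Q_{ij}}(H)$. By \eqref{psi},
\[
\Psi_{ij}=2x_jH_{x_i}-\sum_k\big(\Gamma_H(M_{ik})\,z_{jk}+M_{ik}\,\Gamma_H(z_{jk})\big).
\]
Since $M_{ik}=\sum_{j,l}F_{x_ix_jy_ky_l}z_{jl}$, the two sums $\sum_{i,k}\Gamma_H(M_{ik})z_{ik}$ and $\sum_{i,k}M_{ik}\Gamma_H(z_{ik})$ are equal. Call their value $\Theta$. Euler's formula gives
\[
\sum_i\Psi_{ii}=4H-2\Theta,\qquad
\sum_ix_i\Psi_{ij}=4x_jH-x_j\Theta-2\sum_kF_{y_k}\Gamma_H(z_{jk}).
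\]
Therefore
\[
2\sum_ix_i\Psi_{ij}-x_j\sum_i\Psi_{ii}\equiv4x_jH\pmod J .
\]
If all the $\Psi_{ij}$ lie in $J^2$, then $x_jH\in J$ for all $j$. So $HS^2\subset J^4$, and $H\in J^2$ by Lemma \ref{ring}.
\end{proof}

\section{A degeneration and proof of part (3)}

Let $A(y)=y_0A_0+y_1A_1+y_2A_2$ be a general net of symmetric $3\times3$ matrices. The cubic $\Delta=\{\det A(y)=0\}$ is smooth, and $A(y)$ has rank $2$ along it. Writing $x$ as a column vector, we put
\[
F_0=x^t\adj(A(y))\,x\in S^2,\qquad
C=\{(x,y)\in X\mid A(y)=x\,x'^{\,t}+x'x^t\text{ for some }x'\}.
\]

\begin{lem}\label{F0}
\leavevmode
\begin{enumerate}
\item[(a)] $C$ is a smooth connected curve of genus $1$. The bundle $L=\cO(1)|_C$ has degree $9$, and $E\to H^0(L)$ is an isomorphism.
\item[(b)] $F_0$ vanishes to order $2$ along $C$. Its quadratic part $h$ on the normal bundle $\mathcal N$ of $C$ in $X$ is everywhere nondegenerate.
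\item[(c)] The map $\fg\to S^2$, $\xi\mapsto\xi F_0$, is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The projection $C\to\Delta$ is an \'etale double cover, whose involution $\iota$ exchanges $x$ and $x'$. We have $\cO_C(1,0)\otimes\iota^*\cO_C(1,0)\cong\cO_C(0,1)$. If the cover were trivial, $x$ and $x'$ would be maps $\Delta\to\PP^2$ given by line bundles whose degrees add up to $3$. Degree $1$ is impossible, so one of them, say $x$, would be constant. Then $A(y)$ would have the form $xv^t+vx^t$ for all $y\in\Delta$, hence for all $y$, and $\det A$ would vanish identically. So $C$ is connected, of genus $1$ and bidegree $(3,6)$.

Suppose that a form $x^tNy\in E$ vanishes on $C$. Then $A(y)Ny=0$ on $\Delta$. The entries of this vector are quadrics, so they vanish identically. As $A(y)$ is generically invertible, $N=0$. Since $h^0(L)=9$, this proves (a).

(b) Near a point of $\Delta$, a change of the coordinates $x$ depending holomorphically on $y$ brings $A$ to the form $\left(\begin{smallmatrix}0&1&0\\1&0&0\\0&0&\delta\end{smallmatrix}\right)$, where $\delta$ is a local equation of $\Delta$. Up to a unit, $F_0=2\delta x_0x_1+x_2^2$. In the chart $x_0=1$ the curve $C$ is $\{\delta=x_1=x_2=0\}$, and (b) is clear. The same holds in the chart $x_1=1$.

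(c) By (b), $C$ is a connected component of the singular locus of $\{F_0=0\}$. If $\xi F_0=0$, the flow of $\xi$ acts on $C$ by translations preserving $L$, hence trivially. By (a) it acts trivially on $\PP(E)$. So $\xi\in\CC\epsilon$, and then $\xi=0$.
\end{proof}

Elliptic normal curves are projectively normal, so the maps $S^k\to H^0(L^k)$ are onto. Take a general $G\in S^2$, and let $D=c_1+\dots+c_{18}$ be its divisor on $C$. Then:
\begin{equation}\label{general}
\text{$D$ is reduced, and no divisor of $|L|$ has its support contained in $D$.}
\end{equation}
Indeed, any $17$ of the points $c_i$ can be chosen freely, while each of the finitely many conditions $\sum n_ic_i\in|L|$, $n_i\ge0$, involves at most $9$ of them. In particular, any $9$ of the points $c_i$ are linearly independent in $\PP^8$.

Let $\widetilde C=\{w^2=G\}\subset L$ be the double cover of $C$ branched over $D$. It has genus $10$, so the anti-invariant part $\mathbb H$ of $H^1(\widetilde C,\CC)$ has dimension $18$. Let $\alpha$ be a nonzero holomorphic $1$-form on $C$. For $K\in H^0(L^3)$, the form $K\alpha/w^3$ is anti-invariant and has at most double poles at the ramification points. Hence it has no residues. We define
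\[
\omega_0:E\to\mathbb H,\quad P\mapsto[P\alpha/w],\qquad
\rho_0:H^0(L^3)\to\mathbb H,\quad K\mapsto[K\alpha/w^3].
\]
The exact forms among the $K\alpha/w^3$ are the differentials of the anti-invariant functions with at most simple poles at the ramification points. These are
\begin{equation}\label{exact}
d(P/w)=(2GP'-G'P)\,\alpha/2w^3,\qquad P\in E,
\end{equation}
where $f'=df/\alpha$ in a local trivialization of $L$. So $\rho_0$ has rank $27-9=18$, and it is onto. We also regard it as a map on $S^3$.

For small $t>0$ the threefold $T_t$ with equation $F_t=F_0+tG$ is smooth. Let $\omega_t,\rho_t$ be its residue maps.

\begin{lem}\label{limit}
For small $t>0$ there are isomorphisms $\lambda_t:H^3(T_t,\CC)\to\mathbb H$ such that
\[
\lim_{t\to0}t^{1/2}\lambda_t\omega_t=\omega_0,\qquad\lim_{t\to0}2t^{3/2}\lambda_t\rho_t=\rho_0 .
\]
\end{lem}

\begin{proof}
Put $t=\tau^2$ and consider the deformation of $X$ to the normal bundle of $C$. This is a smooth family over the $\tau$-line, with fibre $X$ for $\tau\ne0$ and fibre $\mathcal N$ for $\tau=0$. Locally it is obtained by dividing the three coordinates normal to $C$ by $\tau$. The section $F_t/\tau^2$ and the relative form $\Omega/\tau^3$ extend holomorphically to $\tau=0$. There they become $h+G|_C$ and $\alpha\wedge\upsilon$, where $\upsilon$ is a nowhere vanishing section of $\det\mathcal N^*\otimes L^3$. By Lemma \ref{F0}(b), $\det h/\upsilon^2$ is a nonzero constant. We rescale $\alpha$ so that this constant is $-1$.

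Let $\gamma$ be a loop in $\widetilde C\setminus\{w=0\}$. Since $SO_3(\mathbb C)$ is connected, there are fibre coordinates $n_1,n_2,n_3$ on $\mathcal N$ along $\gamma$ such that
\[
h=-w^2\textstyle\sum n_i^2,\qquad\upsilon=w^3\,dn,\qquad dn=dn_1\wedge dn_2\wedge dn_3 .
\]
The real unit spheres in these coordinates sweep out a $3$-cycle in $\{h+G=0\}$. Along this compact cycle, the hypersurface $\{F_t/\tau^2=0\}$ is smooth over the $\tau$-line. So the cycle deforms, together with a tube around it, to a cycle $\gamma_t$ in $T_t$. Let $I_k$ be $1/2\pi i$ times the integral of $dn/(1-\sum n_i^2)^k$ over the tube around the unit sphere in $\CC^3$. Integrating first along the fibres, we get
\[
\lim_{\tau\to0}\tau\int_{\gamma_t}\omega_t(P)=I_2\int_\gamma\frac{P\alpha}{w},\qquad
\lim_{\tau\to0}2\tau^3\int_{\gamma_t}\rho_t(K)=4I_3\int_\gamma\frac{K\alpha}{w^3}.
\]
The number $I_1$ is a nonzero multiple of the area of the sphere. If $1-\sum n_i^2$ is replaced by $s-\sum n_i^2$, then $I_1$ is multiplied by $s^{1/2}$. Differentiating in $s$ gives $I_2=-I_1/2$ and $I_3=-I_1/8$. Thus $4I_3=I_2\neq0$.

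Choose $18$ loops $\gamma$ giving a basis of $\mathbb H^*$, and define $\lambda_t$ by $I_2\int_\gamma\lambda_t(v)=\int_{\gamma_t}v$. The two limits hold by construction. Since $\rho_0$ is onto, $\lambda_t$ is onto for small $t$, hence an isomorphism.
\end{proof}

The next proposition is the limiting form of the injectivity statement. We fix a basis $\{P_a\}$ of $E=H^0(L)$ and write quadrics as $Q=\sum Q^{ab}P_aP_b$, with $Q^{ab}=Q^{ba}$.

\begin{prop}\label{curve}
Let $\pi_0:H^0(L^3)\to H^0(L)$ be a nonzero linear map and let $\sigma\in\CC$. Assume that
\begin{equation}\label{pi0}
\pi_0(GP)=\sigma P,\qquad\pi_0(2GP'-G'P)=0\qquad\text{for all }P\in H^0(L).
\end{equation}
Let $Q\in\Sym^2E$ vanish on $C$, and suppose that
\begin{equation}\label{kill}
\sum Q^{ab}P_a\,\pi_0(HP_b)=0\ \text{ in }H^0(L^2)\qquad\text{for all }H\in H^0(L^2).
\end{equation}
Then $Q=0$.
\end{prop}

\begin{proof}
Trivialize $L$ near each $c_i$. The map $K\mapsto G\pi_0(K)-\sigma K$ vanishes on $G\cdot H^0(L)$, and evaluation at the points $c_i$ identifies $H^0(L^3)/G\cdot H^0(L)$ with $\CC^{18}$. So there are $k_i\in H^0(L^3)$ such that
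\begin{equation}\label{ki}
G\pi_0(K)-\sigma K=\sum_iK(c_i)\,k_i\qquad\text{for all }K\in H^0(L^3).
\end{equation}
Evaluating on $D$ we see that $k_i(c_i)=-\sigma$.

Let $Q_i=\sum Q^{ab}P_b(c_i)P_a\in H^0(L)$ be the polar of $Q$ at $c_i$. Since $Q$ vanishes on $C$, the section $Q_i$ vanishes to order at least $2$ at $c_i$. Multiply \eqref{kill} by $G$ and use \eqref{ki}. The term in $\sigma$ is a multiple of $Q|_C=0$, and we are left with
\[
\sum_iH(c_i)\,Q_ik_i=0\qquad\text{for all }H\in H^0(L^2).
\]
The vectors $(H(c_i))_i$ fill a hyperplane of $\CC^{18}$. By the residue theorem for $H\alpha/G$, its equation is $\sum H(c_i)/G'(c_i)=0$. Therefore the section
\[
\mu=G'(c_i)\,Q_ik_i\in H^0(L^4)
\]
does not depend on $i$. It vanishes on $2D$, and $\deg L^4=36$. If $\mu\ne0$, its divisor is $2D$. The divisor of $Q_1$ is then supported in $D$, against \eqref{general}. So $\mu=0$, and for each $i$ either $Q_i=0$ or $k_i=0$.

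Suppose that $Q\ne0$. Any $9$ of the points $c_i$ span $\PP^8$, so $Q_i=0$ for at most $8$ indices. For the other indices $k_i=0$, and in particular $\sigma=0$. Now apply \eqref{ki} to $K=2GP'-G'P$. We get
\[
\sum_iP(c_i)\,G'(c_i)\,k_i=0\qquad\text{for all }P\in H^0(L).
\]
This sum involves at most $8$ points, and they are linearly independent. Hence all the $k_i$ vanish. Then $\pi_0=0$ by \eqref{ki}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The maps $\omega$ and $\rho$ are morphisms of algebraic vector bundles on $\cU$, with values in the de Rham cohomology of the family. By \eqref{psi} and Chevalley's theorem, the set of $F\in\cU$ for which some $II^p$ is not injective is constructible. Suppose that it is Zariski dense. Then it contains a dense open set, so for general $G$ it contains $F_t$ for all small $t>0$. For each such $t$ choose a splitting $p_t$, and a quadric $Q_t\in\Ker II^{p_t}$ of norm $1$.

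Put $q_t=(2t^{3/2})^{-1}p_t\lambda_t^{-1}:\mathbb H\to E$. Then
\[
\pi_t=p_t\rho_t=q_t\circ(2t^{3/2}\lambda_t\rho_t),\qquad q_t\circ(t^{1/2}\lambda_t\omega_t)=\frac1{2t}\Id .
\]
By Lemma \ref{limit}, $\|q_t\|\to\infty$. Along a suitable sequence $t\to0$ we have $Q_t\to Q\ne0$ and $q_t/\|q_t\|\to q\ne0$. Then $q\omega_0=\sigma\Id$ for some $\sigma\in\CC$, and $\pi_t/\|q_t\|\to\pi_0:=q\rho_0$. The map $\pi_0$ is nonzero because $\rho_0$ is onto. It satisfies \eqref{pi0}, by \eqref{exact} and the identity $\rho_0(GP)=\omega_0(P)$.

By Lemma \ref{F0}(c), if $\xi_tF_t$ converges then so does $\xi_t$. The limit of $\xi_tF_t$ is then in $J^2_{F_0}$, so it vanishes on $C$. Thus the fields $\xi_{Q_t}$ are bounded and $Q$ vanishes on $C$. Moreover, for $H\in S^2$,
\[
\Psi_{Q_t}(H)=\xi_{Q_t}H-2\sum Q_t^{ab}P_a\,\pi_t(HP_b)\in J^2_{F_t}.
\]
Dividing by $\|q_t\|$ and passing to the limit, we obtain \eqref{kill}. Proposition \ref{curve} gives $Q=0$, a contradiction.
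\end{proof}

\begin{rem}\label{sharp}
Theorem \ref{main}(3) does not hold on the whole of $\cU$, even for splittings with Lagrangian kernel. Take
\[
F=\sum a_{ik}x_i^2y_k^2,\qquad (a_{ik})=\begin{pmatrix}3&2&1\\2&3&1\\1&1&1\end{pmatrix},\qquad Q=z_{00}z_{10}-z_{01}z_{11}.
\]
All the minors of $(a_{ik})$ are nonzero, so $F\in\cU$. Also $2\nu(Q)=x_1F_{x_0}-x_0F_{x_1}$, so $Q\in N^*_F$. Under the group $(\mathbb Z/2)^4$ of sign changes, $R^2$ is the sum of a $4$-dimensional invariant part and of one line for each of the $15$ non-trivial characters. Let $s$ be the involution exchanging the indices $0$ and $1$ in both $x$ and $y$. By equivariance, $II(Q)$ lies in the subspace $Y\subset\Sym^2R^2$ on which the sign changes act as on $x_0x_1$ and $s$ acts as $-1$.

Eight pairs of characters have the character of $x_0x_1$ as product. The pair containing the trivial character contributes to $Y$ the products of $x_0x_1y_0^2$ with $x_0^2y_0^2-x_1^2y_1^2$ and with $x_1^2y_0^2-x_0^2y_1^2$. Three other pairs give lines on which $s$ acts trivially, and the last four are exchanged in twos by $s$. So $\dim Y=4$. Expanding the products shows that $Y$ has the basis
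\[
Q*(z_{00}^2+z_{11}^2),\quad Q*(z_{01}^2+z_{10}^2),\quad Q*(z_{02}^2+z_{12}^2),\quad Q*z_{22}^2 .
\]
By \eqref{change}, $II^{p_B}(Q)=0$ for some $B$.
\end{rem}

\section{Tangent vectors of low rank and proof of part (4)}

For large $B$, the quadrics $II^{p_B}(Q)$ are governed by the term $Q*B$ in \eqref{change}. The common zeros of the quadrics $Q*B$ are the elements $\theta\in\TT_F$ with $\theta B\theta\in\TT_F$. We will exclude them by stratifying $\TT_F$ by rank.

\begin{lem}\label{orbits}
Under $GL_3\times GL_3$, the elements of $(S^2)^*$ of rank at most $2$ form finitely many orbits. Those of rank $3$ lie in a finite union of orbits and of one-parameter families of orbits.
\end{lem}

\begin{proof}
Write $E=V\otimes W$, where $V$ and $W$ are the spaces of linear forms in $x$ and in $y$. Let $\theta$ have rank at most $3$. Then there are maps $u_v:W\to\CC^3$, linear in $v\in V$, such that
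\begin{equation}\label{gram}
\theta(vv'ww')=u_v(w)\cdot u_{v'}(w')=u_{v'}(w)\cdot u_v(w'),
\end{equation}
where the dot is the standard symmetric form on $\CC^3$.

\emph{Case 1: some $u_v$ is invertible.} Here $\theta$ has rank $3$. Use this $u_v$ to identify $W$ with $\CC^3$. By \eqref{gram}, the maps $u_{v'}$ form a space $\mathcal L$ of commuting symmetric matrices, which contains $\Id$ and has dimension at most $3$. The orbit of $\theta$ is determined by the class of $\mathcal L$ under orthogonal conjugation.

If $\dim\mathcal L\le2$, then $\mathcal L=\langle\Id,M\rangle$ for some $M$. If $\dim\mathcal L=3$, then $\mathcal L$ contains a cyclic matrix $M$, and so $\mathcal L=\CC[M]$. Indeed, a non-cyclic $3\times3$ matrix is a scalar plus a matrix of rank at most one. So otherwise $\mathcal L=\langle\Id,aa^t,bb^t\rangle$, with $a,b$ independent and orthogonal. One of them, say $a$, is not isotropic, and then $\lambda aa^t+bb^t$ is cyclic for general $\lambda$. Now, similar complex symmetric matrices are orthogonally similar. Up to similarity and substitutions $M\mapsto\lambda M+\mu\Id$, there are only the matrices $\operatorname{diag}(0,1,c)$ and finitely many others. So we get at most one parameter.

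\emph{Case 2: for all $v$, the quadratic form $w\mapsto\theta(v^2w^2)$ has rank at most $1$.} By unique factorization, $\theta(v^2w^2)$ is either $q(v)l(w)^2$, with $q$ quadratic and $l$ linear, or the square of a bilinear form. This gives finitely many orbits.

We may now assume that neither case occurs, also after exchanging $V$ and $W$. Then some $u_{v_0}$ has as image a plane $\Pi$ on which the dot product is nondegenerate. Let $w_0$ span its kernel, and let $v\in V$. Since $\det(u_{v_0}+\lambda u_v)=0$ for all $\lambda$, we have $u_v(w_0)\in\Pi$. By \eqref{gram}, $u_v(w_0)$ is orthogonal to $\Pi$. Hence $u_v(w_0)=0$, and $\theta$ kills the multiples of $w_0$. In the same way it kills the multiples of a nonzero element of $V$. So $\theta$ is a functional on the forms of bidegree $(2,2)$ on $\PP^1\times\PP^1$. Having rank at most $3$, it kills the multiples of a nonzero form $P$ of bidegree $(1,1)$.

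If $P$ is irreducible, $\theta$ is a functional on the binary quartics, and the stabilizer of the conic $\{P=0\}$ acts on these through $GL_2$. The orbits depend on one parameter, and only finitely many have a catalecticant of rank at most $2$. If $P$ is reducible, we may take $P=x_1y_1$. For $v=sx_0+s'x_1$ and $w=ty_0+t'y_1$ we then have
\[
\theta(v^2w^2)=c\,s^2t^2+s^2(a\,tt'+b\,t'^2)+t^2(a'ss'+b's'^2).
\]
Completing the squares and rescaling the variables, we can make all the coefficients equal to $0$ or $1$. So there are finitely many orbits of this kind.
\end{proof}

Let $Z_r\subset\TT_F$ be the cone of the elements of rank at most $r$. Dimensions of cones are affine dimensions.

\begin{lem}\label{ranks}
For general $F$ we have $Z_2=0$, $\dim Z_3\le1$, $\dim Z_r\le2r+1$ for $r=4,5,6$, and $\dim Z_7\le16$.
\end{lem}

\begin{proof}
We have $\theta\in\TT_F$ if and only if $F$ is orthogonal to $\fg\theta$. So the pairs $(\theta,F)$ with $\theta\in\TT_F$ and $\theta$ in a fixed orbit form a variety of dimension $36=\dim S^2$. The first two assertions now follow from Lemma \ref{orbits}.

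The spaces $\TT_F$ form a vector bundle on the open set where $\xi\mapsto\xi F$ is injective, and this set contains $F_0$. By semicontinuity it is enough to prove the other bounds for $F_0$. The space $\TT_{F_0}$ contains $H^0(L^2)^*$ as a hyperplane. So we have to show that the locus of rank $r$ in $H^0(L^2)^*$ has dimension at most $2r$ for $r\le6$, and at most $15$ for $r=7$.

We use the classical description by extensions. An element $\theta\in H^0(L^2)^*=H^1(L^{-2})$ gives an exact sequence
\[
0\lra L^{-1}\lra\mathcal V\lra L\lra0
\]
with coboundary $\theta:E\to E^*$. If $\theta$ has rank $r\le6$, then $h^0(\mathcal V)=9-r\ge3$, so $\mathcal V$ is not semistable. Its destabilizing line subbundle contains all the sections, and hence has degree $9-r$. It maps onto $L(-D')$ for an effective divisor $D'$ of degree $r$. Then $\theta$ lies in the kernel of $H^1(L^{-2})\to H^1(L^{-2}(D'))$, which has dimension $r$. As $D'$ depends on $r$ parameters, we get the bound $2r$.

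If $\theta$ has rank $7$ and kernel $\langle P_1,P_2\rangle$, the tangent vectors at $\theta$ to the locus of rank $7$ vanish on $P_1^2$, $P_1P_2$ and $P_2^2$. These are independent in $H^0(L^2)$, which gives the bound $18-3=15$.
\end{proof}

\begin{prop}\label{noB}
For general $F$ and general $B\in\Sym^2E$, there is no nonzero $\theta\in\TT_F$ with $\theta B\theta\in\TT_F$.
\end{prop}

\begin{proof}
Let $\theta\in\TT_F$ be nonzero, of rank $r\ge3$ and with image $U_\theta\subset E^*$. Put $f=\dim(\TT_F\cap\Sym^2U_\theta)$. The map $B\mapsto\theta B\theta$ is onto $\Sym^2U_\theta$. So the condition $\theta B\theta\in\TT_F$ defines a linear subspace of $\Sym^2E$ of codimension
\[
c=\binom{r+1}2-f,
\]
which depends only on the line $\CC\theta$. Let $Z$ be the cone of the elements with given $r$ and $f$. It suffices to prove that $\dim Z\le c$.

The elements of rank at most $3$ have codimension $\binom{r-2}2$ in $\Sym^2U_\theta$. Since $\dim Z_3\le1$, we get $f\le1+\binom{r-2}2$, that is, $c\ge3r-4$. For $r=3,5,6,7,8,9$ this gives
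\[
c\ge5,\ 11,\ 14,\ 17,\ 20,\ 23,\qquad\text{while}\qquad\dim Z\le1,\ 11,\ 13,\ 16,\ 19,\ 19
\]
by Lemma \ref{ranks}. For $r=4$ we have $f\le2$. If $f=1$, then $\dim Z\le9=c$. If $f=2$, then $\TT_F\cap\Sym^2U_\theta$ contains an element $\theta_1$ of rank $3$. There are finitely many such $\theta_1$ up to scalars, and for each of them the spaces $U_\theta\supset U_{\theta_1}$ vary in a $\PP^5$. So $\dim Z\le5+2<8=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $F\in\cU$. Call a Lagrangian complement $\Lambda$ of $H^{2,1}(T)$ \emph{bad} if, for the splitting $p$ with kernel $\Lambda$, the quadrics $II^p(Q)$ have a common zero in $\PP(R^2)$. By elimination theory, this is expressed by polynomial equations in the coefficients of the quadrics. Take $F$ and $B$ as in Proposition \ref{noB}. By \eqref{change}, the kernel of $p_{\lambda B}$ is not bad for large $\lambda$. So, for general $F$, the bad complements are not Zariski dense in the Lagrangian Grassmannian.

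On the universal cover $\widetilde\cU$ of $\cU$, identify all the spaces $H^3(T_s,\CC)$ by parallel transport. By the Hodge--Riemann relations, $H^{1,2}(T_{s'})$ is a Lagrangian complement of $H^{2,1}(T_s)$ for all $s,s'\in\widetilde\cU$. Put
\[
\mathcal Y=\{(s,s')\in\widetilde\cU\times\widetilde\cU\mid H^{1,2}(T_{s'})\text{ is bad at }s\}.
\]
This is a closed complex analytic subset, if the second factor is given the conjugate complex structure. Its intersection with the diagonal is the preimage of the set in the statement, which is therefore closed and real analytic.

Suppose that $\mathcal Y$ contains the diagonal. The diagonal is totally real of maximal dimension, so $\mathcal Y=\widetilde\cU\times\widetilde\cU$. Let $s'$ run through the translates of $s$ under $\pi_1(\cU)$. We find that, for every $F$, all the translates of $H^{1,2}(T)$ under the monodromy group are bad. For odd-dimensional hyperplane sections of a smooth projective variety, the monodromy group is Zariski dense in the symplectic group of the vanishing cohomology \cite[Th\'eor\`eme 5.10]{deligne}. Here the vanishing cohomology is all of $H^3(T)$, since $X$ has no odd cohomology. So the bad complements are Zariski dense for every $F$, a contradiction.
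\end{proof}

\end{document}
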